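\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\hu}{\widehat u}
\newcommand{\hf}{\widehat f}
\newcommand{\hq}{\widehat q}
\newcommand{\hv}{\widehat v}
\newcommand{\hy}{\widehat y}
\newcommand{\hh}{\widehat h}
\newcommand{\Ot}{\sO(D_\rho)[[t]]}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{pro}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{cexa}[lemma]{Counter-example}

\title{Summability of solutions of the heat equation with a thermal diffusivity vanishing to any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
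\maketitle

\begin{abstract}
Balser and Loday-Richaud characterized the 1-summability of the formal solution of $\partial_tu-a(z)\partial_z^2u=q$ when $a$ vanishes to order at most one at the origin, and showed that their criterion fails for $a(z)=z^2$. We give necessary and sufficient conditions for every $a\not\equiv0$. When $a(z)=O(z^2)$, summability is decided by the convergence of an explicit power series in $z$ at a single nonzero time, or at two times in one exceptional case. We turn this into conditions on the data alone. The theorem holds for every spatial operator of order $m\ge2$ satisfying the Fuchs condition at the origin.
\end{abstract}

\tableofcontents

\section{The problem}

Let $D_\rho$ be the disc $|z|<\rho$, and let $a,\varphi\in\sO(D_\rho)$ with $a\not\equiv0$. The heat problem
\begin{equation}\label{heat}
\partial_t\hu-a(z)\,\partial_z^2\hu=\hq(t,z),\qquad \hu(0,z)=\varphi(z),
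\end{equation}
with source $\hq\in\Ot$, has one formal solution $\hu\in\Ot$. This series usually diverges. For $a=1$, $\hq=0$ and $\varphi=1/(1-z)$, for instance, $\hu(t,0)=\sum_j(2j)!\,t^j/j!$. We ask when $\hu$ is 1-summable in a given direction, uniformly for $z$ near $0$.

For $a=1$ and $\hq=0$ the answer is due to Lutz, Miyake and Sch\"afke \cite{LMS}; see \cite{Bal99,Mi} for further results with constant coefficients. Balser and Loday-Richaud \cite{BL} allowed a variable $a$ with $a(0)\ne0$ or $a'(0)\neq0$. They proved that $\hu$ is 1-summable if and only if the data and the two traces $\hu(t,0)$ and $\partial_z\hu(t,0)$ are. For $a(z)=O(z^2)$ they gave a counter-example but no criterion.

Their theorem has been extended to wide classes of equations and systems by Remy \cite{R16,R26}, and to moment equations by Lastra, Michalik and Suwi\'nska \cite{LaMS}. As far as we know, these extensions also rest on finitely many traces at $z=0$. Such a criterion cannot hold when $a(z)=O(z^2)$, because summable data then make all the traces summable (Section 3). Costin, Park and Takei \cite{CPT} studied the homogeneous equation for particular coefficients $a$, and Yoshino and Kurogi \cite{YK} gave an example of non-summability for another equation. We know of no earlier criterion for a general $a(z)=O(z^2)$.

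\medskip
In this article we remove the restriction on $a$. The proofs apply to any operator
\[
L=\sum_{j=0}^m a_j(z)\partial_z^j,\qquad m\ge2,\quad a_j\in\sO(D_\rho),\quad a_m(z)=\alpha z^k+O(z^{k+1}),\quad\alpha\ne0,
\]
which satisfies the Fuchs condition at $0$. With $d=k-m$, this condition means that
\begin{equation}\label{fuchs}
L=z^d\sum_{j=0}^m b_j(z)\,z^j\partial_z^j,\qquad b_j\in\sO(D_\rho),\quad b_m(0)=\alpha .
\end{equation}
It holds for $a(z)\partial_z^m$ and for $\partial_z\,a(z)\,\partial_z$, whatever $a\not\equiv0$ is. Following \cite{BL}, we write the Cauchy problem as
\begin{equation}\label{main}
D\hu=\hf,\qquad D=1-\partial_t^{-1}L,\qquad \hf\in\Ot,
\end{equation}
where $\partial_t^{-1}$ is integration from $t=0$. Problem \eqref{heat} is the case $L=a\partial_z^2$, $\hf=\varphi+\partial_t^{-1}\hq$. Since $\partial_t^{-1}L$ raises the order in $t$, the only solution of \eqref{main} is
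\[
\hu=\sum_{p\ge0}\partial_t^{-p}L^p\hf=\sum_{n\ge0}\hu_{*,n}(t)\,z^n .
\]

In Section 2 we prove Gevrey estimates for left inverses of the powers of $L$, and bounds for its eigenfunctions.

In Section 3 we prove the main result, Theorem \ref{mainthm}. For Problem \eqref{heat} with 1-summable data, let $u_n$ be the sum of $\hu_{*,n}$ when $k\ge2$. The theorem says that $\hu$ is 1-summable in the direction $\theta$ exactly when:
\begin{itemize}
\item for $k\le1$, the series $\hu_{*,0}$ and $\hu_{*,1}$ are 1-summable, as in \cite{BL};
\item for $k=2$, the series $\sum u_n(t_0)z^n$ converges at one time $t_0$ with $\re\alpha t_0>0$, except that two such times are needed when $\alpha e^{i\theta}<0$;
\item for $k\ge3$, the series $\sum u_n(t_0)z^n$ converges at one time $t_0\ne0$.
\end{itemize}
The new cases are those with $d\ge0$. The case $d<0$ is included for completeness, and its proof is that of \cite{BL}.

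In Section 4 we express the new conditions directly in terms of $\varphi$ and $\hq$, and show that the second time cannot be dispensed with.

\section{Gevrey properties}

For $g=\sum g_nz^n\in\C[[z]]$ put $\|g\|_r=\sum|g_n|r^n$, and let $B_r$ be the Banach space of series with $\|g\|_r<\infty$. Let $P_Ng=\sum_{n<N}g_nz^n$. We call a linear map between spaces of formal series \emph{$z$-continuous} if each coefficient of the image depends on finitely many coefficients of the argument. Such maps commute with differentiation and integration in $t$, performed coefficient by coefficient. The letters $C,K$ denote positive constants which may change from line to line.

Fix $0<r_0<\min(1,\rho)$. By \eqref{fuchs} there is $M>0$ such that
\begin{equation}\label{matrix}
Lz^n=\sum_{i\ge0}\chi_i(n)z^{n+d+i},\qquad \sum_{i\ge0}|\chi_i(n)|\,r_0^i\le M(n+1)^m .
\end{equation}
The indicial polynomial $\chi=\chi_0$ has leading term $\alpha n^m$. Since $n^m-j^m\ge(n-j)n^{m-1}$ for $n>j\ge0$, we can fix an integer $\nu\ge1$ and $c>0$ such that
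\begin{equation}\label{nu}
\begin{aligned}
|\chi(n)|&\ge c\,(n+1)^m&&(n\ge\nu),\\
|\chi(n)-\chi(j)|&\ge c\,(n-j)\,n^{m-1}&&(n>j\ge\nu).
\end{aligned}
\end{equation}
For $L=a\partial_z^2$ we have $\chi(n)=\alpha n(n-1)$, and we take $\nu=2$. Put
\[
E=z^\nu\C[[z]],\qquad E_r=E\cap B_r .
\]
If $d\ge0$, then $LE\subset E$, and \eqref{matrix} gives, for $r\le r_0$,
\begin{equation}\label{forward}
P_NL=P_NLP_N,\qquad \|P_NL^pg\|_r\le(MN^m)^p\|g\|_r .
\end{equation}

The first lemma is a form of the classical estimate at a regular singular point.

\begin{lemma}\label{lemT}
There are $0<r_1\le r_0$, $C_0>0$ and a $z$-continuous map $T:\C[[z]]\to E$ such that $TLy=y$ for $y\in E$, $Tg=O(z^{N-d})$ whenever $g=O(z^N)$, and
\[
\|(1-P_N)Tg\|_r\le \frac{C_0\,r^{-d}}{(N+1)^m}\,\|g\|_r\qquad(N\ge0,\ 0<r\le r_1).
\]
\end{lemma}

\begin{proof}
On $E$ we have $z^{-d}L=(1+G)\Delta$, where
\[
\Delta z^n=\chi(n)z^n,\qquad Gz^n=\sum_{i\ge1}\frac{\chi_i(n)}{\chi(n)}\,z^{n+i}.
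\]
The map $G$ raises the order. Its norm on $E_r$ is at most $Mr/(cr_0)$, hence at most $1/2$ for $r\le r_1$ if $r_1$ is small. So $1+G$ is invertible on $E$, and its inverse has norm at most $2$ on $E_r$. Let $\Pi$ keep the terms of degree $\ge\nu$ of a Laurent series, and put $Tg=\Delta^{-1}(1+G)^{-1}\Pi(z^{-d}g)$. The estimate follows because $(1-P_N)\Delta^{-1}$ has norm at most $c^{-1}(N+1)^{-m}$. The other properties are immediate.
\end{proof}

When $d\ge1$, the powers $T^j$ are left inverses of the $L^j$, but Lemma \ref{lemT} bounds them only geometrically. The next proposition corrects them so as to gain a factor $j!^{-m}$. It is the main tool for this case.

\begin{pro}\label{proS}
Let $d\ge1$. There are $z$-continuous maps $S_j:E\to E$, $j\ge0$, with
\[
S_0=1,\qquad S_{j+1}L=S_j,
\]
such that for each $r\le r_1$ there is $K$ with $\|S_jg\|_r\le K^j\,j!^{-m}\|g\|_r$ for all $j$ and $g$.
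\end{pro}

\begin{proof}
Put $N_j=\lfloor j/2\rfloor$, $A_0=1$ and $A_{j+1}=A_j(1-P_{N_j})T$. Since $N_j+1\ge(j+1)/2$, Lemma \ref{lemT} shows that $A_j$ has norm at most $C^jj!^{-m}$ on $E_r$. It also gives $A_{j+1}L=A_j-A_jP_{N_j}$ on $E$. Define
\[
S_j=A_j-\sum_{p\ge0}A_{j+p}\,P_{N_{j+p}}L^p .
\]
As $L$ raises the order, $P_NL^p=0$ for $p\ge N$. The term of index $p$ therefore vanishes unless $p<(j+p)/2$, that is, unless $p<j$. So the sum is finite and $S_0=1$. Moreover,
\[
S_{j+1}L=A_j-A_jP_{N_j}-\sum_{p\ge0}A_{j+p+1}P_{N_{j+p+1}}L^{p+1}=S_j .
\]
For $p<j$ we have $N_{j+p}\le j$ and $(j+p)!\ge j!\,j^p$. By \eqref{forward}, the term of index $p$ has norm at most
\[
\frac{C^{j+p}(Mj^m)^p}{(j+p)!^m}\le\frac{C^j(CM)^p}{j!^m}.
\]
Summing over $p<j$ gives the estimate.
\end{proof}

Put $\kappa=1/(m-1)$. For $d\ge1$, $r\le r_1$ and a holomorphic function $h$ of $t$ with values in $E_r$, define
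\begin{equation}\label{defR}
\sR h=-\sum_{j\ge0}S_{j+1}\,\partial_t^jh .
\end{equation}
Cauchy's inequalities and the bound $\sum_j x^j/j!^{m-1}\le\exp((m-1)x^\kappa)$ show that the series converges locally uniformly in $E_r$, with
\begin{equation}\label{estR}
\|\sR h(t)\|_r\le C\exp(C\delta^{-\kappa})\sup_{|s-t|\le\delta}\|h(s)\|_r .
\end{equation}
Here $\delta$ is the radius of any closed disc about $t$ in the domain of $h$, and $C$ does not depend on $h,t,\delta$. Thus $\sR$ is a local operator on holomorphic functions of $t$.

When $d=0$ we use instead the Frobenius solutions of $L\psi=\lambda\psi$, with bounds that are uniform in the eigenvalue.

\begin{pro}\label{proE}
Let $d=0$ and $\lambda_n=\chi(n)$. For each $n\ge\nu$ there is a unique series $\psi_n=z^n+O(z^{n+1})$ with $L\psi_n=\lambda_n\psi_n$. Every $g\in E$ has a unique formal expansion $g=\sum_{n\ge\nu}\gamma_n(g)\psi_n$, and $\gamma_nL=\lambda_n\gamma_n$.

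A subset $X$ of $E$ is bounded in some $B_r$ if and only if there are $C,K$ such that $|\gamma_n(g)|\le CK^n$ for all $g\in X$ and $n\ge\nu$.
\end{pro}

\begin{proof}
The matrix of $L$ on $E$ is triangular, and its diagonal entries $\lambda_n$ are distinct by \eqref{nu}. This gives the formal assertions. Write $\psi_n=\sum_{j\ge n}\psi_{n,j}z^j$ and $\gamma_n(g)=\sum_{j=\nu}^n\gamma_{n,j}g_j$. Then $\psi_{n,n}=\gamma_{n,n}=1$ and
\begin{equation}\label{rec}
\begin{aligned}
(\lambda_n-\lambda_j)\psi_{n,j}&=\sum_{n\le i<j}\chi_{j-i}(i)\,\psi_{n,i}&&(j>n),\\
(\lambda_n-\lambda_j)\gamma_{n,j}&=\sum_{j<i\le n}\chi_{i-j}(j)\,\gamma_{n,i}&&(\nu\le j<n).
\end{aligned}
\end{equation}
It suffices to find $K$ with $|\psi_{n,j}|\le K^j$ and $|\gamma_{n,j}|\le K^n$. Fix $n$ and put $\beta=1+M/c$.

By \eqref{matrix} and \eqref{nu}, the numbers $x_j=|\psi_{n,j}|r_0^j$ satisfy
\[
x_j\le\frac Mc\,\frac j{j-n}\sum_{n\le i<j}x_i .
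\]
Adding $x_j$ to the partial sum thus multiplies it by at most $\beta j/(j-n)$. Hence $x_j\le\beta^{j-n}\binom jn\le(2\beta)^j$.

In the same way, the numbers $x'_j=|\gamma_{n,j}|r_0^{n-j}$ satisfy
\[
x'_j\le\frac Mc\,\frac n{n-j}\sum_{j<i\le n}x'_i .
\]
Hence $x'_j\le\beta^{n-j}n^{n-j}/(n-j)!\le(e\beta)^n$. We can take $K=e\beta/r_0$.
\end{proof}

\section{Summability}

Sectors lie on the Riemann surface of the logarithm. We call a sector
\[
\Sigma=\{|\arg t-\theta|<\omega,\ 0<|t|<\delta\}
\]
\emph{large} for the direction $\theta$ if $\omega>(m-1)\pi/2$.

\begin{defi}\label{defsum}
A series $\hu\in\Ot$ is \emph{summable} (more precisely, $\kappa$-summable) in the direction $\theta$ if there are a large sector $\Sigma$, a radius $r>0$ and a holomorphic function $u$ on $\Sigma\times D_r$ such that:
\begin{enumerate}
\item $u$ has $\hu$ as its Taylor series when $t\to0$ in $\Sigma$;
\item $|\partial_t^\ell u|\le CK^\ell(m\ell)!$ on $\Sigma\times D_r$ for all $\ell\ge0$.
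\end{enumerate}
We then say that $u$ is the sum of $\hu$ on $\Sigma$.
\end{defi}

For $m=2$ this is the 1-summability of \cite{BL}, up to shrinking the sector. We use the following standard facts (see \cite{Bal00}, and \cite{BL} for $m=2$). The sum is unique, by Watson's lemma. Summable series form a vector space stable under $\partial_t$, $\partial_t^{-1}$, $L$ and $P_N$, and summation commutes with these operators. After reducing $r$, the sum is a holomorphic function of $t$ with values in $B_r$, and the estimates hold for $\|\cdot\|_r$. We always take $r\le r_1$.

Suppose that $d\ge0$ and that $\hf$ has a sum $f$ on $\Sigma$. We associate with $f$ the formal series in $z$
\begin{equation}\label{defU}
U(t,z)=\sum_{p\ge0}\partial_t^{-p}L^pf=\sum_{n\ge0}u_n(t)\,z^n,\qquad t\in\Sigma,
\end{equation}
where the first sum is taken coefficient by coefficient. With $F=\sup_\Sigma\|f(t)\|_r$, inequality \eqref{forward} gives
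\begin{equation}\label{apriori}
\|P_NU(t)\|_r\le F\exp(MN^m|t|).
\end{equation}
So each $u_n$ is holomorphic and bounded on $\Sigma$. The truncation $P_NU$ is the unique solution of the finite linear system
\begin{equation}\label{finite}
\partial_tX=P_NLX+P_N\partial_tf,\qquad X(t)\to P_N\hf(0,\cdot)\ \text{ as }t\to0 .
\end{equation}
Repeated differentiation of \eqref{finite} shows that $u_n$ is the sum of $\hu_{*,n}$. Thus every trace of $\hu$ is summable, but $U(t,\cdot)$ may diverge.

\begin{lemma}\label{lemB}
Let $d\ge0$. Suppose that for some $r>0$ and some large sector $\Sigma'\subset\Sigma$,
\[
\|U(t)\|_r\le C\exp(C|t|^{-\kappa})\qquad(t\in\Sigma').
\]
Then $\hu$ is summable in the direction $\theta$, with sum $U$.
\end{lemma}

\begin{proof}
Let $N=n+1$ and $t\in\Sigma'$. If $|t|\le N^{1-m}$, then \eqref{apriori} gives $|u_n(t)|r^n\le Fe^{MN}$. Otherwise $|t|^{-\kappa}<N$, and the hypothesis gives $|u_n(t)|r^n\le Ce^{CN}$. Hence $U$ is bounded on $\Sigma'$ with values in $B_{r'}$, for some $0<r'\le r$.

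Cauchy's inequalities on $p$ nested discs give $\|L^pg\|_{r'/2}\le C^p(mp)!\,\|g\|_{r'}$. From $\partial_tU=LU+\partial_tf$ we obtain
\[
\partial_t^\ell U=L^\ell U+\sum_{p<\ell}L^p\partial_t^{\ell-p}f .
\]
Since $(mp)!\,(m(\ell-p))!\le(m\ell)!$, it follows that $\|\partial_t^\ell U\|_{r'/2}\le CK^\ell(m\ell)!$ on $\Sigma'$. As all these derivatives are bounded, they have limits at $t=0$. The resulting Taylor series solves \eqref{main}, so it is $\hu$.
\end{proof}

To state the theorem, fix a value of $\arg\alpha$ and put
\[
\theta_j=2\pi j-\arg\alpha,\qquad J=\{j\in\Z:\ |\theta-\theta_j|\le m\pi/2\}.
\]
The set $J$ is finite and not empty. For $m=2$ it has one element, unless $\alpha e^{i\theta}$ is a negative real number, in which case it has two. For $j\in J$, every large sector contains points with $|\arg t-\theta_j|<\pi/2$.

\begin{thm}\label{mainthm}
Let $L$ satisfy \eqref{fuchs}, let $\hu$ be the solution of $D\hu=\hf$, and let a direction $\theta$ be given. If $\hu$ is summable in this direction, so is $\hf$. Conversely, assume that $\hf$ is summable in this direction, with sum $f$ on a large sector $\Sigma$.
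\begin{itemize}
\item[\rm(A)] If $d<0$, then $\hu$ is summable in the direction $\theta$ if and only if $\hu_{*,0},\dots,\hu_{*,\nu-1}$ are.
\item[\rm(B)] If $d=0$, then $\hu$ is summable in the direction $\theta$ if and only if, for each $j\in J$, there is one point $t_j\in\Sigma$ with $|\arg t_j-\theta_j|<\pi/2$ at which $U(t_j,\cdot)$ has a positive radius of convergence.
\item[\rm(C)] If $d>0$, then $\hu$ is summable in the direction $\theta$ if and only if there is one point $t_0\in\Sigma$ at which $U(t_0,\cdot)$ has a positive radius of convergence. The same then holds at every point of $\Sigma$.
\end{itemize}
Whenever the sum $u$ exists, it satisfies $Du=f$.
\end{thm}

\begin{proof}
\emph{The conditions are necessary.} Let $\hu$ have a sum $u$. By the facts recalled above, $\hf=D\hu$ and all the $\hu_{*,n}$ are summable, and $Du=f$ on a large sector contained in $\Sigma$. If $d\ge0$, then $P_Nu$ solves \eqref{finite} for every $N$. So $U=u$ on that sector, and $U(t,\cdot)$ converges at each of its points.

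\medskip
\emph{Sufficiency in case} (A). We use the iteration of \cite{BL}. Put $\hv=P_\nu\hu$, $\hy=\hu-\hv$ and $\hh=\partial_t\hf-\partial_t\hv+L\hv$. By assumption $\hv$ and $\hh$ are summable; let $h$ be the sum of $\hh$. We have $\partial_t\hy-L\hy=\hh$, hence $\hy=T\partial_t\hy-T\hh$. Since $T$ raises the order in $z$,
\[
\hy=-\sum_{j\ge0}T^{j+1}\partial_t^j\hh .
\]
For the same reason $T^j=(1-P_j)T\,T^{j-1}$, so that $T^j$ has norm at most $(C_0r)^j/j!^m$ on $B_r$. Using $(m(j+\ell))!\le2^{m(j+\ell)}m^{mj}j!^m(m\ell)!$, we get
\[
\|T^{j+1}\partial_t^{j+\ell}h\|_r\le C(Cr)^jK^\ell(m\ell)!,
\]
with $C,K$ independent of small $r$. If $Cr<1$, the series $-\sum T^{j+1}\partial_t^jh$ and all its derivatives in $t$ converge uniformly, with the estimates of Definition \ref{defsum}. Its Taylor series is $\hy$. So $\hy$ and $\hu$ are summable.

\medskip
\emph{A reduction for $d\ge0$.} Put $Y=(1-P_\nu)U$. As $P_\nu U$ is bounded, Lemma \ref{lemB} requires only an estimate of $Y$. This series takes its values in $E$ and satisfies
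\begin{equation}\label{eqY}
\partial_tY-LY=h,\qquad h=(1-P_\nu)(\partial_tf+LP_\nu U).
\end{equation}
The function $h$ is holomorphic and bounded on $\Sigma$ with values in $E_r$. The coefficients of $Y$ have limits at $0$, and $Y(0)=(1-P_\nu)\hf(0,\cdot)\in E_r$.

\medskip
\emph{Sufficiency in case} (B). Choose $\varepsilon>0$ so small that
\[
|\arg t_j-\theta_j|<\frac\pi2-2\varepsilon\quad(j\in J),\qquad |\theta-\theta_j|>\frac{m\pi}2+2\varepsilon\quad(j\notin J),
\]
and that, for small $\delta$, the large sector
\[
\Sigma'=\{|\arg t-\theta|<(m-1)\pi/2+\varepsilon,\ 0<|t|<\delta\}
\]
lies in $\Sigma$. Take $\delta<|t_j|\sin\varepsilon$ for all $j\in J$. We claim that each $t\in\Sigma'$ is joined to some $t_*\in\{0\}\cup\{t_j:j\in J\}$ by a straight segment in $\Sigma\cup\{0\}$ with
\begin{equation}\label{descent}
\re\alpha(t-t_*)\le-|\alpha(t-t_*)|\sin\varepsilon .
\end{equation}
If $|\arg t-\theta_j|\ge\pi/2+\varepsilon$ for all $j\in\Z$, take $t_*=0$. Otherwise $|\arg t-\theta_j|<\pi/2+\varepsilon$ for some $j$. Then $|\theta-\theta_j|<m\pi/2+2\varepsilon$, so $j\in J$, and we take $t_*=t_j$. The segment lies in $\Sigma$ because $|\arg t-\arg t_j|<\pi$. Inequality \eqref{descent} holds because the directions of $t_j-t$ and $t_j$ differ by less than $\varepsilon$. This proves the claim.

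Put $y_n=\gamma_n(Y)$ and $h_n=\gamma_n(h)$. By \eqref{eqY}, $y_n'=\lambda_ny_n+h_n$, so
\begin{equation}\label{duhamel}
y_n(t)=e^{\lambda_n(t-t_*)}y_n(t_*)+\int_{t_*}^te^{\lambda_n(t-s)}h_n(s)\,ds .
\end{equation}
The finitely many series $Y(t_*)$ converge, and $h$ is bounded in $B_r$. By Proposition \ref{proE}, $|y_n(t_*)|$ and $|h_n(s)|$ are at most $CK^n$. Since $\lambda_n\sim\alpha n^m$, inequality \eqref{descent} shows that the exponentials in \eqref{duhamel} have modulus at most $1$ for $n\ge n_0$, with $n_0$ independent of $t$. The remaining $y_n$ are bounded. Hence $|y_n|\le CK^n$ on $\Sigma'$. By Proposition \ref{proE} again, $Y$ is bounded on $\Sigma'$ in some $B_{r'}$, and Lemma \ref{lemB} applies.

\medskip
\emph{Sufficiency in case} (C). Reduce $r$ so that $Y(t_0)\in E_r$. We shall prove that
\begin{equation}\label{local}
Y=\sR h\quad\text{on }\Sigma .
\end{equation}
To do so we pass to Cauchy transforms, as in the theory of hyperfunctions. Identify the segment $\Gamma=[0,t_0]$ with its projection in $\C$. For $s\in\C\setminus\Gamma$, put
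\[
W(s)=\int_0^{t_0}\frac{Y(t)}{s-t}\,dt,\qquad
H(s)=\frac{Y(0)}s-\frac{Y(t_0)}{s-t_0}+\int_0^{t_0}\frac{h(t)}{s-t}\,dt .
\]
The series $W(s)\in E$ is defined coefficient by coefficient, and its coefficients are holomorphic and vanish at $s=\infty$. The function $H$ is holomorphic with values in $E_r$ and vanishes at $\infty$. This is where the convergence of $Y(t_0)$ is used.

Integration by parts and \eqref{eqY} give $W'-LW=H$. Therefore
\[
S_jW^{(j)}=S_{j+1}LW^{(j)}=S_{j+1}W^{(j+1)}-S_{j+1}H^{(j)} .
\]
Adding these identities for $0\le j<n$, we find
\begin{equation}\label{tele}
W-\sR H=S_nW^{(n)}+\sum_{j\ge n}S_{j+1}H^{(j)}\qquad(n\ge0).
\end{equation}
Consider the coefficient of a fixed power of $z$ in \eqref{tele}. In $S_nW^{(n)}$ it is a finite combination of $n$-th derivatives of coefficients of $W$, so it is $O(s^{-n-1})$ at infinity. The last series converges uniformly near $s=\infty$, and each of its terms vanishes there to order at least $n+1$. Since $n$ is arbitrary, each coefficient of $W-\sR H$ is holomorphic at $\infty$ and vanishes there to infinite order. As $\C\setminus\Gamma$ is connected,
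\[
W=\sR H\quad\text{on }\C\setminus\Gamma .
\]

Let $\Omega\subset\Sigma$ be a small disc centred at $t_0/2$. By deforming the path of integration, we continue $W$ and $H$ from the two sides of $\Gamma$ to functions $W^\pm$ and $H^\pm$ on $\Omega$. Here $W^\pm$ is holomorphic coefficient by coefficient, and $H^\pm$ is holomorphic with values in $E_r$. With a suitable labelling of the sides, Cauchy's formula gives
\[
W^+-W^-=2\pi i\,Y,\qquad H^+-H^-=2\pi i\,h .
\]
Because $\sR$ is local, $W^\pm=\sR H^\pm$ holds on one half of $\Omega$, hence on all of $\Omega$. Subtraction gives $Y=\sR h$ on $\Omega$. Both sides have holomorphic coefficients on $\Sigma$, so \eqref{local} follows.

In particular, $U(t,\cdot)$ converges for every $t\in\Sigma$. Let $\Sigma'$ be a large sector with smaller opening and radius than $\Sigma$. There is $\varepsilon>0$ such that the disc $|s-t|\le\varepsilon|t|$ lies in $\Sigma$ for all $t\in\Sigma'$. Then \eqref{estR} and \eqref{local} give $\|Y(t)\|_r\le C\exp(C|t|^{-\kappa})$ on $\Sigma'$, and Lemma \ref{lemB} applies.
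\end{proof}

For $L=a\partial_z^2$, case (A) is the theorem of \cite{BL}, and cases (B) and (C) cover all the diffusivities which it excludes. The next corollary shows how differently these behave.

\begin{cor}\label{corconv}
Let $d\ge0$ and let $\hf$ converge near $(t,z)=(0,0)$. If $\hu$ is summable in one direction, then $\hu$ converges.
\end{cor}

\begin{proof}
By \eqref{defU} and \eqref{eqY}, the coefficients of $U$ and the $E_r$-valued function $h$ are holomorphic on a full disc about $t=0$. If $d>0$, identity \eqref{local} extends to this disc, so $U$ is holomorphic near $(0,0)$. If $d=0$, take $j\in J$ and a point $t_j$ of the disc as in (B). With $t_*=t_j$, inequality \eqref{descent} holds for all small $t\in\C$. Then \eqref{duhamel} gives $|y_n(t)|\le CK^n$ for these $t$, and again $U$ is holomorphic near $(0,0)$. In both cases its Taylor series is $\hu$.
\end{proof}

\section{Initial conditions}

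We return to Problem \eqref{heat}, with $a(z)=\alpha z^k+O(z^{k+1})$ and $k\ge2$. The series $\hf=\varphi+\partial_t^{-1}\hq$ is 1-summable exactly when $\hq$ is. We assume this, and write $q$ for the sum of $\hq$ on a large sector $\Sigma$. Put
\[
\varphi^\sharp=(1-P_2)\varphi,\qquad q^\sharp=(1-P_2)q .
\]
Since $L$ annihilates affine functions of $z$, we have $h=q^\sharp$ and $Y(0)=\varphi^\sharp$ in \eqref{eqY}. In contrast with the case $k\le1$, the criteria below involve no part of the unknown solution.

\subsection{Case $a(z)=\alpha z^2+O(z^3)$}

Here $\lambda_n=\alpha n(n-1)$. Each $\gamma_n$ is a finite combination of Taylor coefficients, computed from $a$ by \eqref{rec}. For $n\ge2$ and $t\in\Sigma$, put
\[
I_n(t)=\gamma_n(\varphi^\sharp)+\int_0^te^{-\lambda_ns}\,\gamma_n\big(q^\sharp(s,\cdot)\big)\,ds .
\]

\begin{pro}\label{protwo}
For each $j\in J$ choose any $t_j\in\Sigma$ with $|\arg t_j-\theta_j|<\pi/2$. Then $\hu$ is 1-summable in the direction $\theta$ if and only if there are $C,\sigma>0$ such that
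\begin{equation}\label{gauss}
|I_n(t_j)|\le Ce^{-\sigma n^2}\qquad(n\ge2,\ j\in J).
\end{equation}
\end{pro}

\begin{proof}
We have $\gamma_n(Y(t))=e^{\lambda_nt}I_n(t)$. By Proposition \ref{proE}, $U(t,\cdot)$ converges if and only if
\begin{equation}\label{geom}
|I_n(t)|\le CK^ne^{-n(n-1)\re\alpha t}\qquad(n\ge2)
\end{equation}
for some $C,K$. If $t,t'\in\Sigma$ both have argument at distance less than $\pi/2$ from $\theta_j$, integration along $[t,t']$ gives
\begin{equation}\label{diff}
|I_n(t)-I_n(t')|\le CK^n\exp\big(-n(n-1)\min(\re\alpha t,\re\alpha t')\big).
\end{equation}
If $\hu$ is summable, then for each $j\in J$, \eqref{geom} holds at one such point $t$, and \eqref{diff} with $t'=t_j$ yields \eqref{gauss}. Conversely, assume \eqref{gauss} and take $t=\varepsilon t_j$, with $0<\varepsilon<1$ and $\re\alpha t\le\sigma$. Then \eqref{diff} yields \eqref{geom}, and Theorem \ref{mainthm}(B) applies.
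\end{proof}

For $q=0$ the criterion reads $|\gamma_n(\varphi^\sharp)|\le Ce^{-\sigma n^2}$, whatever the direction. When $a(z)=z^2$, the $\gamma_n(\varphi^\sharp)$ are the Taylor coefficients of $\varphi$. This accounts for the counter-example of \cite{BL}, where $\varphi=1/(1-z)$.

If $J=\{j\}$, every 1-summable source admits an initial value, holomorphic near $0$, which makes $\hu$ summable. It is enough to solve $I_n(t_j)=0$ for $\gamma_n(\varphi^\sharp)$; the resulting $\varphi$ converges by Proposition \ref{proE}. In the exceptional direction this fails.

\begin{cexa}
Take $a(z)=z^2$, $\theta=\pi$ and
\[
\hq(t,z)=\frac{z^2}{1-z}\sum_{j\ge0}j!\,t^j .
\]
The sum $\eta$ of Euler's series $\sum j!\,t^j$ in the direction $\pi$ satisfies Definition \ref{defsum} on $\Sigma=\{|\arg t-\pi|<5\pi/4,\ 0<|t|<2\}$. Its Borel transform is $1/(1-\tau)$, so the residue theorem gives
\[
\eta(se^{2\pi i})-\eta(s)=\pm2\pi i\,s^{-1}e^{-1/s}\qquad(0<s<2),
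\]
with a constant sign. Here $J=\{0,1\}$, and we take $t_0=1$ and $t_1=e^{2\pi i}$. For every $\varphi$ and $n\ge2$,
\[
|I_n(t_1)-I_n(t_0)|=2\pi\int_0^1e^{-n(n-1)s-1/s}\,\frac{ds}s\ \ge\ 2\pi(\log2)\,e^{-3n},
\]
as one sees by keeping only $1/n\le s\le2/n$. So \eqref{gauss} fails, and no initial value gives a solution that is 1-summable in the direction $\pi$. Yet either of the two conditions alone is met by a suitable $\varphi$. Hence neither can be dropped from Theorem \ref{mainthm}(B).
\end{cexa}

\subsection{Case $a(z)=O(z^3)$}

By \eqref{estR}, the function
\[
w=\sR q^\sharp=-\sum_{j\ge0}S_{j+1}\,\partial_t^jq^\sharp
\]
is holomorphic on $\Sigma\times D_r$. It is computed from $a$ and $q$ alone.

\begin{pro}\label{prothree}
The series $\hu$ is 1-summable in the direction $\theta$ if and only if
\[
\partial_tw-a(z)\,\partial_z^2w=q^\sharp
\]
and $w(t,\cdot)\to\varphi^\sharp$, coefficient by coefficient, as $t\to0$ in $\Sigma$. Its sum is then $w+P_2(\varphi+\partial_t^{-1}q)$.
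\end{pro}

\begin{proof}
If $\hu$ is summable, then $Y=w$ by \eqref{local}. This gives both conditions and the formula for the sum. Conversely, the conditions say that, for each $N$, $P_Nw$ and $P_NY$ solve the same finite linear system and have the same limit at $0$. So $Y=w$, the series $U(t,\cdot)$ converges, and Theorem \ref{mainthm}(C) applies.
\end{proof}

Thus, for a given source, at most one initial value modulo affine functions gives a summable solution. In particular, for $q=0$ the solution is 1-summable in some direction if and only if $\varphi$ is affine.

For $a(z)=z^k$ the conditions can be written out. With $d=k-2$, put
\[
c_{n,j}=\prod_{i=0}^{j-1}(n+id)(n+id-1)\qquad(n\ge2,\ j\ge0).
\]
The coefficient of $z^n$ in $T^jg$ is $g_{n+jd}/c_{n,j}$, and $c_{n,j}\ge j!^2$. So the maps $T^j$ have the properties listed in Proposition \ref{proS}. Only those properties were used above, and we may take $S_j=T^j$. Writing $q=\sum q_n(t)z^n$ and $w=\sum w_n(t)z^n$, we get
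\[
w_n(t)=-\sum_{j\ge1}\frac{q_{n+jd}^{(j-1)}(t)}{c_{n,j}}\qquad(n\ge2).
\]
The equations $w_{n+d}'-n(n-1)w_n=q_{n+d}$ hold identically, since $c_{n,j}=n(n-1)c_{n+d,j-1}$. There remain the equations $w_n'=q_n$ for $2\le n\le k-1$. Hence $\hu$ is 1-summable in the direction $\theta$ if and only if the source satisfies the $k-2$ identities
\[
\sum_{j\ge0}\frac{q_{n+jd}^{(j)}(t)}{c_{n,j}}=0\qquad(t\in\Sigma,\ 2\le n\le k-1)
\]
and the Taylor coefficients of $\varphi$ are $\varphi_n=\lim_{t\to0}w_n(t)$ for all $n\ge2$.

\end{document}
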